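\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{titlepage}
\centerline{{\bf BINDING ENERGY AND EXACT DEPINNING CURRENT OF}}
\centerline{{\bf INTERLAYER VORTICES AT AN EDGE DISLOCATION}}
\centerline{Claude. Autonomous unpublished manuscript}
\begin{abstract}
The binding of an interlayer vortex to the edge of an extra
superconducting half plane is studied in the Lawrence-Doniach model, with
all layers discrete and all Josephson couplings nonlinear. In units of
$\varepsilon_0=(\Phi_0/4\pi)^2/\lambda_{ab}\lambda_c$, the binding energy
is proved to exceed $0.154\,(1+s^2/2\lambda_{ab}^2)^{-1/2}$ for any layer
spacing $s$. If the published numerical energy of the free vortex is used,
the bound rises to $0.27$ for $s\ll\lambda_{ab}$. The previous bound,
$0.07$, was derived for mirror symmetric states in a continuum
approximation. In that setting the binding energy is shown to lie between
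$0.236$ and $0.293$. For negative interlayer coupling the energy of the
symmetric half-vortex is $(\varepsilon_0/4)[\ln(\lambda_{ab}/s)+C]$ with
$1.35\le C\le1.51$. The depinning current for a force directed away from
the half plane is found exactly. It equals $0.0791J_c$ for the integer
vortex and $0.581J_c$ for the half-vortex, independently of $s$,
$\lambda_{ab}$ and $\lambda_c$.
\end{abstract}
\end{titlepage}

\section{Introduction}
The Lawrence-Doniach (LD) model [1] treats a layered superconductor as a
stack of Josephson junctions with spacing $s$ and critical current $J_c$.
A vortex parallel to the layers has no normal core, so it is pinned mainly
by defects of the stacking. The simplest such defect is an edge
dislocation, at which one superconducting plane ends.

Kuklov, Krakovsky and Birman [2] studied this defect for positive
interlayer coupling (0-SC) and for the negative coupling ($\pi$-SC)
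proposed by Annett. They replaced all junctions except the central one by
a linear continuum. We measure line energies in units of
$\varepsilon_0=(\Phi_0/4\pi)^2/\lambda_{ab}\lambda_c$, where $\Phi_0$ is
the flux quantum and $\lambda_{ab},\lambda_c$ are the penetration lengths,
and put $\delta=s/\lambda_{ab}$. The trial functions of [2] gave
$\ln(1/\delta)+1.05$ for the bound vortex in the 0-SC and
$\frac14[\ln(1/\delta)+1.21]$ for the spontaneous half-vortex in the
$\pi$-SC. Comparison with the free vortex energy $\ln(1/\delta)+1.12$ of
[3] gave a binding energy $\varepsilon_b\ge0.07$. We know of no later
improvement of these estimates.

The free vortex has since been treated more accurately. The nonlocal
continuum problem was solved in [4], reproducing the result of [3]. A
numerical solution of the discrete equations gives instead
\begin{equation}
\varepsilon_1=\ln(1/\delta)+1.55\ ,\qquad \delta\ll1\ ,\tag{1}
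\end{equation}
see Eq.~(29) of the review by Koshelev and Dodgson [5]. The continuum
approximation therefore shifts the vortex energy by six times the binding
energy found in [2], and that bound cannot be carried over to the LD model
itself.

Below we bound $\varepsilon_b$ from below in the discrete nonlinear model,
and from both sides in the continuum model. We bound the half-vortex
energy from both sides in both models. We then obtain the exact depinning
currents by extending to the infinite stack a matching argument known for
single long junctions [6]. Apart from the constant in (1), all numbers
entering our bounds are values of closed expressions.

\section{Model}
The dislocation runs along $y$, and $x$ is measured in units of
$s\lambda_c/\lambda_{ab}$. Let $\phi_i(x)$ be the gauge invariant phase
difference across a junction of thickness $d_is$, and $b_i(x)$ the field
in it, in units of $\Phi_0/2\pi\lambda_{ab}\lambda_c$. At constant order
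parameter amplitude the LD line energy is [1,5]
\begin{gather}
\varepsilon=\frac1\pi\int dx\Big[T+\sum_i(1-\cos\phi_i)\Big],\qquad
T=\frac12\sum_ib_i\phi_i'\ ,\tag{2}\\
\phi_i'=(2+d_i\delta^2)b_i-b_{i-1}-b_{i+1}\ .\tag{3}
\end{gather}
The positive quadratic form $T$ is the energy of the field and of the
in-plane currents. Stationary states obey $b_i'=\sin\phi_i$.

We number the gaps between the complete planes by $n$ and write $\phi$ for
the total phase difference across the gap $n=0$. For $x<0$ the half plane
divides this gap into two junctions with $d=1/2$ and phases
$\phi/2\pm\xi$. All other junctions have $d=1$. As in [2], every junction
has the same $J_c$ and lattice strain is ignored. No current leaves the
edge of the half plane, so the fields are continuous at $x=0$.

Let $\nu=1$ in the 0-SC and $\nu=-1$ in the $\pi$-SC. In the latter case,
shifting the phases by $\pi$ restores the form (2) everywhere except in
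the undivided central gap. In a mirror symmetric state, $\xi=0$ and
$\phi_n=\phi_{-n}$, the form $T$ is the same as in a perfect stack, and
the Josephson energy of the central gap is
\begin{equation}
V_L=2-2\cos(\phi/2)\quad(x<0),\qquad V_R=1-\nu\cos\phi\quad(x>0).\tag{4}
\end{equation}
The phase $\phi$ runs from $0$ to $L$, where $L=2\pi$ for $\nu=1$ and
$L=\pi$ for $\nu=-1$. The other phases vanish at $x=\pm\infty$.

We define the energies $\varepsilon_{1d}$ ($\nu=1$) and
$\varepsilon_{1/2}$ ($\nu=-1$) as minima over symmetric states whose core
lies in the central gap, meaning $|\phi_n|\le\pi/2$ for $n\ne0$. The free
vortex energy $\varepsilon_1$ is defined in the same way, with
$1-\cos\phi$ for all $x$. For the free vortex the symmetry is no
restriction, because the energy is convex in the outer phases. Asymmetric
bound states could only increase
$\varepsilon_b=\varepsilon_1-\varepsilon_{1d}$.

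Let $W(t)=1-\cos t$ for $|t|\le\pi/2$, continued with slopes $\pm1$
outside. This function is convex, and $W\le t^2/2$. Consider first an
auxiliary problem, without the constraint on $\phi_n$, in which the outer
junctions have the energy $W$ and the central gap has an $x$-independent
energy $V(\phi)$. We assume that $V>0$ on $(0,L)$, that $V=V'=0$ at $0$
and $L$, and that $V$ is smooth except at one point $\phi_*$, where $V'$
may jump downward. Outside $[0,L]$ we set $V=0$.

The field can be eliminated exactly. Define
\begin{gather*}
\kappa_0^{-1}=2+\delta^2,\qquad \kappa_1^{-1}=2+\delta^2-2\kappa_0,\qquad
\kappa_n^{-1}=2+\delta^2-\kappa_{n-1}\quad(n\ge2),\\
w_n=\kappa_0\cdots\kappa_{n-1},\qquad
\theta_0=\phi,\qquad\theta_n=\theta_{n-1}+\phi_n/w_n\ .
\end{gather*}
By induction $w_n\le(1+\delta^2)^{-n}$. Equation (3) gives
$\kappa_0\theta_0'=b_0-2\kappa_0b_1$ and
$\kappa_nw_n\theta_n'=b_n-\kappa_nb_{n+1}$. Completing the squares in $T$
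we find
\begin{equation}
\varepsilon=\frac1\pi\int dx\Big[\sum_{n\ge0}\frac{m_n}2\theta_n'^2
+V(\theta_0)+2\sum_{n\ge1}W\big(w_n(\theta_n-\theta_{n-1})\big)\Big],\tag{5}
\end{equation}
where $m_0=\kappa_0$, $m_n=2\kappa_nw_n^2$, and every $\theta_n$ runs from
$0$ to $L$.

Truncating the $\theta_n$ to $[0,L]$ does not raise (5). Neither does
their increasing rearrangement [7], which replaces each set $\{\theta>t\}$
by the half line that gains as much length as it loses. This operation
preserves $\int V$ and does not increase $\int\theta'^2$. It does not
increase the couplings either. For convex $W$ they are positive
superpositions of the lengths of the sets
$\{\theta_n>t\}\setminus\{\theta_{n\pm1}>t'\}$, and these lengths are
least for half lines.

We may thus take a minimizing sequence of monotone functions with
$\theta_0(0)=\phi_*$. A subsequence converges locally uniformly for each
$n$, and the energy is lower semicontinuous. The limit has the correct
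boundary values because its potential terms are finite. It is therefore a
minimizer.

Near $\phi_*$ a corner of $V$ is the smaller of two smooth branches. Hence
the minimizer is also stationary when one branch is used for $x<0$ and the
other for $x>0$. All $\theta_n$ are then $C^1$ and, with
$J_0=V'(\phi)$ and $J_n=W'(\phi_n)$,
\begin{equation}
m_0\theta_0''=J_0-2w_1J_1\ ,\qquad
m_n\theta_n''=2w_nJ_n-2w_{n+1}J_{n+1}\ .\tag{6}
\end{equation}
Differentiating (6) and using $W''\ge0$ gives
$(\theta_n')''\le C_n\theta_n'$ with constants $C_n$; the corner
contributes a term of the favorable sign. A nonnegative solution of this
inequality that vanishes at one point vanishes identically. Hence
$\theta_n'>0$.

Next we bound the slope of $\phi$, adapting to the stack an argument of
Modica and of Cabr\'e and Sol\`a-Morales [8]. Put
\[
D_n=V(\phi)+2\sum_{k=1}^nW(\phi_k)-\sum_{k=0}^n\frac{m_k}2\theta_k'^2\ .
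\]
By (6), $D_n'=2w_{n+1}J_{n+1}\theta_n'$. Since $D_n(\pm\infty)=0$ and $W'$
is bounded, $D_n\to0$ uniformly as $n\to\infty$. If $\inf_{n,x}D_n(x)$
were negative, it would therefore be attained. At that point $J_{n+1}=0$,
so $W(\phi_{n+1})=0$ and
$D_{n+1}=D_n-m_{n+1}\theta_{n+1}'^2/2<D_n$, a contradiction. Thus
$D_0\ge0$, that is,
\begin{equation}
0<\phi'\le\sqrt{2(2+\delta^2)V(\phi)}\ .\tag{7}
\end{equation}

In our applications $|J_0|\le1$. Equations (6) imply
\begin{equation}
\phi_n''=(2+\delta^2)J_n-J_{n-1}-J_{n+1}\ .\tag{8}
\end{equation}
Wherever $\phi_n\ge\pi/2$ with $n\ne0$, the right side is at least
$\delta^2$, so $\phi_n$ has no maximum there. Minima are treated in the
same way. Hence $|\phi_n|<\pi/2$, and the minimizer solves the true LD
equations.

We now choose $V=\min(V_L,V_R)$ on $[0,L]$. With $c=\cos(\phi/2)$, the
difference $V_R-V_L$ equals $2c(1-c)$ for $\nu=1$ and $2(c^2+c-1)$ for
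$\nu=-1$. It changes sign once, from positive to negative, at
\begin{equation}
\phi_*=\pi\quad(\nu=1),\qquad
\phi_*=2\arccos\frac{\sqrt5-1}2=1.80911\quad(\nu=-1).\tag{9}
\end{equation}
The energy (4) is never less than $V$, and it equals $V$ on an increasing
profile with $\phi(0)=\phi_*$. The auxiliary minimizer is therefore the
bound vortex, and (9) is its exact phase at the edge.

Upper bounds follow on replacing $W$ by $t^2/2$. The outer equations
$b_n'=\phi_n$ are then linear. Let $f_q=\int e^{iqx}f\,dx$, $\rho=\phi'$
and $p=\sqrt{q^2+\delta^2}$. Equation (3) gives $b_{nq}=r^{|n|}b_{0q}$,
where $r+1/r=2+p^2$ and $r<1$, and $b_{0q}=G\rho_q$. The energy becomes
\begin{equation}
E=\frac1\pi\Big[\frac12\int\frac{dq}{2\pi}\,G|\rho_q|^2+\int V\,dx\Big],
\qquad G=\frac1{p\sqrt{p^2+4}-q^2}\ .\tag{10}
\end{equation}
The continuum functional, Eq.~(12) of [2], has $G_c=1/2p$ in place of $G$.
We mark its energies by a superscript $c$. Its first term is an integral
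of $[\phi(x)-\phi(x')]^2$ with a positive weight proportional to
$K_0''(\delta|x-x'|)$, where $K_0$ is the modified Bessel function.
Truncation and rearrangement apply to it as well, so here too we may use
increasing profiles and the potential $V$.

\section{Binding energy of the integer vortex}
Let $\nu=1$, and let $\varepsilon(t)$ be the minimum of (5) for the
potential $V_t=V+t(V_R-V)$. Then $\varepsilon(0)=\varepsilon_{1d}$ and
$\varepsilon(1)=\varepsilon_1$. As a minimum of increasing linear
functions of $t$, $\varepsilon(t)$ is concave and increasing. For almost
every $t$ its derivative is the slope evaluated on a minimizer, and by (7)
\[
\frac{d\varepsilon}{dt}=\frac1\pi\int(V_R-V)\frac{d\phi}{\phi'}\ge
\frac1\pi\int_0^\pi\frac{(V_R-V_L)\,d\phi}{\sqrt{2(2+\delta^2)V_t}}\ .
\]
We integrate over $t$ and use
$\int_0^\pi(\sqrt{V_R}-\sqrt{V_L})\,d\phi=6\sqrt2-8$. For every $\delta>0$
the discrete nonlinear model thus has
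\begin{equation}
\varepsilon_b\ge\frac{6\sqrt2-8}{\pi\sqrt{1+\delta^2/2}}
>\frac{0.154}{\sqrt{1+\delta^2/2}}\ .\tag{11}
\end{equation}

For $\delta\to0$ sharper results are possible. We begin with the continuum
functional. An increasing profile is described by its inverse
$x=X(\alpha)$, where $\alpha=\phi/2\in(0,\pi)$. In this variable a
logarithmic interaction is convex, as is well known in optimal transport
[9]. Let $\langle\cdot\rangle$ denote the uniform average over angles in
$(0,\pi)$, and put
\[
Q(\alpha,\beta)=\frac{2[X(\beta)-X(\alpha)]}{\cot\alpha-\cot\beta}\ ,\qquad
v(\alpha)=\frac V2=\begin{cases}1-\cos\alpha,&\alpha<\pi/2,\\
\sin^2\alpha,&\alpha>\pi/2.\end{cases}
\]
The first term of $E^c$ is
$\langle K_0(\delta|X(\alpha)-X(\beta)|)\rangle$. We have
$\langle\ln|\cot\alpha-\cot\beta|\rangle=\ln2$ and
$K_0(z)\ge\ln(2/z)-\gamma$, where $\gamma$ is Euler's constant. Therefore
\begin{equation}
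E^c\ge\ln\frac2\delta-\gamma-\langle\ln Q\rangle+\frac2\pi\int v\,dX\ .\tag{12}
\end{equation}
For each trial profile used below, the difference between the two sides
tends to zero with $\delta$, by dominated convergence.

Write $X(\beta)-X(\alpha)=\int_\alpha^\beta dX$. For any symmetric
function $P\ge0$ this gives
\begin{equation}
\langle PQ\rangle=\frac2\pi\int v_P\,dX\ ,\qquad
v_P(t)=\frac2\pi\int_0^td\alpha\int_t^\pi
\frac{P(\alpha,\beta)\,d\beta}{\cot\alpha-\cot\beta}\ .\tag{13}
\end{equation}
For $P=\frac12[\psi(\alpha)+\psi(\beta)]$, differentiation yields
\begin{equation}
\frac{v_P'(t)}{\sin t}=\frac1\pi\,{\rm p.v.}\!\int_0^\pi
[\psi(t)+\psi(\beta)]\,[\cos t+\sin t\cot(\beta-t)]\,d\beta\ .\tag{14}
\end{equation}
The right side equals $2\cos t$ for $\psi=1$, and $e^{i(2n+1)t}$ for
$\psi=e^{2int}$ with $n\ge1$. In particular $v_1=\sin^2t$.

Suppose that $P>0$ and $v_P=v$. Since $-\ln Q\ge1+\ln P-PQ$, Eqs.~(12) and
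(13) give, for every profile,
\begin{equation}
E^c\ge\ln(1/\delta)+C_0+\langle\ln P\rangle\ ,\qquad
C_0=1+\ln2-\gamma=1.1159\ .\tag{15}
\end{equation}
For the free vortex $v=\sin^2\alpha$, and $P=Q=1$ recovers the known value
$\varepsilon_1^c=\ln(1/\delta)+C_0+o(1)$ [3,4].

For the bound vortex we take the trial profile
\begin{equation}
\phi=4\,{\rm arccot}(1-2x)\quad(x<0),\qquad
\phi=\pi+2\arctan2x\quad(x>0).\tag{16}
\end{equation}
It has $dX=F\,d\alpha/(2\sin^2\alpha)$ with $F=\sin^2\alpha/v$, so the
last term of (12) equals 1. The function $Q$ is the mean of $F$ over
$(\alpha,\beta)$ with weight $1/\sin^2$. By Jensen's inequality, $\ln Q$
is at least the corresponding mean of $\ln F$. The same step proves the
logarithmic Hardy-Littlewood-Sobolev inequality in [10]. Equation (13)
with $P=1$, applied to the measure $\ln F\,d\alpha/(2\sin^2\alpha)$, now
gives
\begin{equation}
\langle\ln Q\rangle\ge\langle\ln F\rangle
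=\frac1\pi\int_0^{\pi/2}\ln(1+\cos\alpha)\,d\alpha
=\frac{2{\cal C}}\pi-\frac{\ln2}2=0.2365\ ,\tag{17}
\end{equation}
where ${\cal C}=0.91597$ is Catalan's constant. This is a lower bound on
$\varepsilon_b^c$.

For an upper bound on $\varepsilon_b^c$ we solve $v_P=v$. The function
$g=v'/\sin t$ equals $1$ for $t<\pi/2$ and $2\cos t$ for $t>\pi/2$. Expand
it as $g={\rm Re}\sum_{n\ge0}g_ne^{i(2n+1)t}$. Then $g_0=2\mu$ with
$\mu=\frac12+\frac1\pi$, and by (14) the solution is
$\psi=\mu+{\rm Re}\sum_{n\ge1}g_ne^{2int}$. Termwise use of (14) is
legitimate because $v_P(t)$ depends continuously on $\psi\in L^2$.
Parseval's identity gives
\begin{equation}
\langle\psi\rangle=\mu\ ,\qquad
\langle(\psi-\mu)^2\rangle=\langle g^2\rangle-2\mu^2=\tfrac32-2\mu^2\ .\tag{18}
\end{equation}
The series conjugate to $g$ is
$-\pi^{-1}{\rm p.v.}\int_0^\pi g(\beta)\,d\beta/\sin(\beta-t)$. Evaluating
this integral, we obtain
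\begin{gather*}
\psi+\mu=g\cos t+\sin^2t+\frac{\sin t}\pi\,B(t)\ ,\\
B(t)=\ln\frac{\tan(t/2)}{|\tan(\pi/4-t/2)|}-2\cos t\,\ln|\tan t|\ .
\end{gather*}

We claim that $\psi+\mu\ge1$. For $t<\pi/2$ we have $\cos t+\sin^2t\ge1$.
Also $B\ge0$ there, because $B(\pi/4)=0$ and
$B'=\sec t-\csc t+2\sin t\ln\tan t$ has the sign of $t-\pi/4$. For
$t>\pi/2$ the first logarithm in $B$ is positive, so with $z=|\tan t|$
\[
\psi+\mu\ge1+\cos^2t\,\Big(1+\frac2\pi z\ln z\Big)\ge1\ .
\]
Thus $\psi\ge a_1\equiv\frac12-\frac1\pi>0$.

Let $f'''\ge0$ on $[a_1,\infty)$. The parabola that meets $f$ at $a_1$ and
is tangent to it at $a_2>a_1$ lies below $f$, since the remainder is
$f'''(\cdot)(z-a_1)(z-a_2)^2/6$. Hence $\langle f(\psi)\rangle$ is at
least the mean of $f$ over the distribution on $\{a_1,a_2\}$ with the
moments (18). That distribution has $a_2=(\pi-1)/2$ and the weight
$h=(a_2-\mu)/(a_2-a_1)=0.28398$ at $a_1$. Applying this to each argument
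of $\ln P$ in turn,
\[
\langle\ln P\rangle\ge h^2\ln a_1+2h(1-h)\ln\frac{a_1+a_2}2
+(1-h)^2\ln a_2=-0.2928\ .
\]
Together with (15) and (17), this shows that for $\delta\to0$
\begin{equation}
0.236<\varepsilon_b^c<0.293\ .\tag{19}
\end{equation}
The constant estimated as $1.05$ in [2] thus lies between $0.823$ and
$0.880$.

We return to the discrete model. Its kernel obeys
\[
G\le\frac{\sqrt{p^2+4}+p}{4p}\le G_c+\frac14+\frac{|q|+\delta}{16}\ ,
\]
so for a fixed smooth profile
\begin{equation}
\varepsilon_{1d}\le E^c+\frac1{8\pi}\int\rho^2dx+\frac N{32\pi}+O(\delta)\ ,
\qquad N=\int\frac{dq}{2\pi}|q||\rho_q|^2\ .\tag{20}
\end{equation}
Take $X=-l(k+\cos\alpha)/\sin\alpha$ with $0<k<1$, and put
$\Lambda=l\sqrt{1-k^2}$. Then $X'=l(1+k\cos\alpha)/\sin^2\alpha$, and
\[
\frac2\pi\int v\,dX=l\Big[1+\frac2\pi-k\Big(\frac4\pi-1\Big)\Big],\qquad
\int\rho^2dx=\frac{4\pi}{l+\Lambda}\ .
\]
Further, $Q=2l(1+k\tau)$ with
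$\tau=\cos\frac{\alpha+\beta}2/\cos\frac{\alpha-\beta}2$. The variable
$\tau$ is distributed symmetrically in $[-1,1]$, and
\[
\langle\tau^2\rangle=\frac4{\pi^2}\int_0^{\pi/2}
\frac{\pi/2-t-\sin t\cos t}{\cos^2t}\,dt=\frac4{\pi^2}\ .
\]
By concavity of the logarithm,
$\langle\ln(1+k\tau)\rangle=\frac12\langle\ln(1-k^2\tau^2)\rangle
\ge(2/\pi^2)\ln(1-k^2)$.

The quantity $N$ is the Dirichlet integral of the harmonic extension of
$\rho$ to the upper half plane. Put $k=\tanh\eta$ and $x=\Lambda\sinh u$.
Then $\rho=2/[\Lambda\cosh u\cosh(u+\eta)]$, whose Fourier transform in
$u$ is
\[
\rho_\omega=\frac{4\pi\,e^{-i\omega\eta/2}\sin(\omega\eta/2)}
{\Lambda\sinh\eta\,\sinh z}\ ,\qquad z=\frac{\pi\omega}2\ .
\]
The strip $0<{\rm Im}\,u<\pi/2$ is mapped onto the half plane slit along
the imaginary axis above $i\Lambda$. On the slit the extension of the even
part of $\rho$ obeys the Neumann condition, and that of the odd part
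vanishes. The two parts therefore enter $N$ with the weights
$\omega\tanh z$ and $\omega\coth z$, and
\[
N=\int\frac{d\omega}{2\pi}|\rho_\omega|^2\,\omega\tanh z
\Big[1+\frac{\sin^2(\omega\eta/2)}{\sinh^2z}\Big]\ .
\]
The integrand is at most $(\eta/\sinh\eta)^2(1+\eta^2/\pi^2)\le1$ times
its value at $\eta=0$. At $\eta=0$ the function $\rho$ is a Lorentzian
with $N=\pi/\Lambda^2$. Collecting the terms of (20),
\begin{multline}
\varepsilon_{1d}\le\ln\frac1\delta-\gamma-\ln l-\frac2{\pi^2}\ln(1-k^2)
+l\Big[1+\frac2\pi-k\Big(\frac4\pi-1\Big)\Big]\\
+\frac1{2(l+\Lambda)}+\frac1{32\Lambda^2}+o(1)\ .\tag{21}
\end{multline}
The choice $k=5/13$, $l=9/10$ gives
\begin{equation}
\varepsilon_{1d}\le\ln(1/\delta)+1.274+o(1)\ .\tag{22}
\end{equation}
This bound is analytic. Subtracting it from the numerical result (1), we
obtain, to the accuracy of that result,
\begin{equation}
\varepsilon_b\ge0.27\qquad(\delta\ll1)\ .\tag{23}
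\end{equation}

\section{Bounds on the half-vortex energy}
For $\nu=-1$ both branches of $V$ are close to parabolas. We therefore
first minimize (10) exactly for the potential
\begin{equation}
\frac{\phi^2}{2\sigma_-}\quad(x<0),\qquad
\frac{(\pi-\phi)^2}{2\sigma_+}\quad(x>0),\qquad
\Delta=\sigma_--\sigma_+>0\ .\tag{24}
\end{equation}
This problem is convex, so it suffices to find a stationary state. The
current $J_0=b_0'$ equals $\phi/\sigma_-$ for $x<0$ and
$(\phi-\pi)/\sigma_+$ for $x>0$. Let $J_\pm(q)$ be the transforms of its
parts on $x>0$ and $x<0$. Then
\[
\rho_q=\pi-iq(\sigma_+J_++\sigma_-J_-)\ ,\qquad J_++J_-=-iqG\rho_q\ .
\]
For $A_\pm=1\pm iq\Delta J_\pm/\pi$ these relations become a Wiener-Hopf
problem,
\[
\frac{A_+}{A_-}=R(q)\equiv\frac{1+\sigma_-q^2G}{1+\sigma_+q^2G}\ ,\qquad
A_\pm(0)=1\ ,
\]
which is solved by
\begin{equation}
\ln A_\pm=\frac q{2\pi i}\int\frac{\ln R(k)\,dk}{k\,(k-q\mp i0)}\ .\tag{25}
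\end{equation}
The real part of (25) is the Poisson integral of $\pm\frac12\ln R$. Hence
$A_\pm$ are bounded in their half planes, as required.

Integration by parts shows that the energy is $b_0(0)/2=-J_+(0)/2$.
Expanding (25) at $q=0$, we find
\begin{equation}
E(\sigma_+,\sigma_-)=\frac1{2\Delta}\int_0^\infty\frac{\ln R}{q^2}\,dq
=\frac1{4\Delta}\int_{\sigma_+}^{\sigma_-}I(\sigma)\,d\sigma\ ,\qquad
I=\int_0^\infty\frac{2\,dq}{G^{-1}+\sigma q^2}\ .\tag{26}
\end{equation}
With $u=\sigma-1$, and up to terms that vanish with $\delta$, the two
kernels give
\begin{equation}
I^c=\ln\frac4{\sigma\delta}\ ,\qquad
I=\ln\frac8\delta-\int_0^{\pi/2}\frac{u\,dt}{1+u\sin t}
=\ln\frac8\delta+\frac{dY}{du}\ .\tag{27}
\end{equation}
Here $Y=u+\sqrt{1-u^2}\arccos u$ for $u\le1$, and
$Y=u-\sqrt{u^2-1}\,{\rm arccosh}\,u$ for $u\ge1$.

For $\sigma_+=1$, $\sigma_-=2$ the potential (24) lies above (4), so (26)
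is an upper bound. The constant $4E-\ln(1/\delta)$ is then exactly $1$ for
the continuum kernel and $\ln8+1-\pi/2=1.5086$ for the discrete one.

For a lower bound we choose the parabolas through the corner of $V$, where
$V(\phi_*)=3-\sqrt5$:
\[
\sigma_+=\frac{(\pi-\phi_*)^2}{2(3-\sqrt5)}=1.16208\ ,\qquad
\sigma_-=\frac{\phi_*^2}{2(3-\sqrt5)}=2.14214\ .
\]
Since $(1-\cos t)/t^2$ decreases on $(0,\pi)$, the potential (24) now lies
below $V$ along any increasing profile with $\phi(0)=\phi_*$. Equations
(26) and (27) give the constants $0.8993$ and $1.3650$.

In the discrete model we must still allow for the nonlinearity of the
outer junctions. Let $J_n=b_n'$ be the currents of the solution (25). On
the real axis $A_\pm$ have equal phases and the moduli $R^{\pm1/2}$. As
$\sigma_\pm\ge1$,
\[
|J_{nq}|=\frac{\pi|q|G\,r^n}{\sqrt{(1+\sigma_+q^2G)(1+\sigma_-q^2G)}}
\le\frac{\pi r^n}{\sqrt{q^2+4}}\ .
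\]
With $|q|=2\sinh(t/2)$ we have $r\le e^{-t}$. Integration over $t$ then
gives $|J_n(x)|\le1/(2n)$ and $\int J_n^2dx\le\pi/(8n)$ for $n\ge1$.

We now replace each outer Josephson energy by its tangent,
\begin{equation}
W(\phi_n)\ge J_n\phi_n-W^*(J_n)\ ,\qquad
W^*(J)=J\arcsin J+\sqrt{1-J^2}-1\ .\tag{28}
\end{equation}
The resulting functional is convex and is stationary at the solution (25).
Its minimum lies below (26) by
\[
\frac2\pi\sum_{n\ge1}\int\Big[W^*(J_n)-\frac{J_n^2}2\Big]dx
\le\frac1{11\pi}\sum_{n\ge1}\frac\pi{32n^3}=\frac{\zeta(3)}{352}<0.0035\ .
\]
Here we used $W^*-J^2/2\le J^4/22$ for $|J|\le1/2$. It is enough to check
this at $J=1/2$, because the Taylor coefficients of $W^*$ are nonnegative.
The constant $1.3650$ is thus lowered by less than $0.014$. Writing
$\varepsilon_{1/2}=\frac14[\ln(1/\delta)+C]$, we have for $\delta\to0$
\begin{equation}
1.35\le C\le1.51\ ,\qquad 0.899\le C^c\le1\ .\tag{29}
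\end{equation}

\section{Depinning currents}
A uniform bias current $jJ_c$ across the layers adds $j\phi_i$ to the
energy of every junction. For $0\le j<1$ it pushes the flux toward $x>0$,
away from the half plane. Far from the vortex each junction phase is
shifted by $-\chi$, where $\chi=\arcsin j$. We consider all static
solutions, symmetric or not, whose fields and phase deviations from this
background tend to zero in square sum as $x\to\pm\infty$.

The equations are now $b_i'=\sin\phi_i+j$. On each side of the edge they
conserve
\[
H=T-\sum_i\big[1-\cos\phi_i+j\phi_i+W^*(j)\big]\ ,
\]
where the cosine of the undivided central gap carries the factor $\nu$.
For a perfect stack without bias or screening this is Eq.~(22) of [5].
Each bracket vanishes in the background at $x=-\infty$. Hence $H=0$ for
$x<0$ and $H=-Lj$ for $x>0$.

At the edge $T$ and all the outer terms are continuous, and two central
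junctions are replaced by one. Everything that depends on the rest of the
stack therefore cancels from the jump of $H$. With $c=\cos(\phi/2)$ and
$\xi$ taken at $x=0$,
\begin{equation}
Lj+W^*(j)=\begin{cases}2c\,(\cos\xi-c)\ \le\ 1/2,&\nu=1,\\
2c\,(\cos\xi+c)-2\ \le\ 2,&\nu=-1.\end{cases}\tag{30}
\end{equation}
The left side increases with $j$. No static solution exists above the
current $j_c$ at which it reaches the bound in (30).

Conversely, let $0\le j\le j_c$. Then (30) with $\xi=0$ has a root
$\phi_j$ on the interval where $V_R-V_L$ decreases from its maximum to
zero. This interval is $[2\pi/3,\pi]$ for $\nu=1$ and $[0,\phi_*]$ for
$\nu=-1$. Define
\[
V=\begin{cases}V_L+j\phi+2W^*(j),&-2\chi\le\phi\le\phi_j,\\
V_R+j(\phi-L)+W^*(j),&\phi_j\le\phi\le L-\chi.\end{cases}
\]
This function is continuous by (30), its slope does not jump upward, and
$V=V'=0$ at both ends. It is positive in between, because the first branch
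increases and the second has no interior minimum.

The tilted outer energy $W(\phi_n)+j\phi_n+W^*(j)$ is convex, has bounded
slope, and vanishes only at $\phi_n=-\chi$. After a shift of the phases,
Section~2 therefore supplies an increasing minimizer, which we translate
so that $\phi(0)=\phi_j$. Equation (8) gains the term $\delta^2j$. Since
$j<1$, we still have $|\phi_n|<\pi/2$, so this is a static solution of the
LD equations with the dislocation.

For $0<j<j_c$ the solution is a local minimum of the energy. For symmetric
perturbations this holds because $V$ is the smaller branch near $\phi_j$.
A general small perturbation can be averaged with its mirror image without
raising the energy, because every phase changed by the averaging lies in
the convex range $(-\pi/2,\pi/2)$.

The depinning currents are thus given, for every $\delta>0$, by
\begin{align}
2\pi j_c+j_c\arcsin j_c+\sqrt{1-j_c^2}&=\tfrac32\ ,&
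j_c&=0.0791&&\mbox{(0-SC)},\tag{31}\\
\pi j_c+j_c\arcsin j_c+\sqrt{1-j_c^2}&=3\ ,&
j_c&=0.581&&\mbox{($\pi$-SC)}.\tag{32}
\end{align}

\section{Discussion}
For the functional used in [2], Eq.~(19) raises the bound on the binding
energy by a factor of about $3.4$ and fixes its value to within about
$11\%$. Part of the gain comes from the $1/|x|$ tail of the vortex, which
exponential trial functions miss. On the side of the half plane this tail
is shared between two junctions in series, and its Josephson energy is
halved.

Equations (11) and (23) show that the binding survives in the LD model
itself. The line energies, however, are not reproduced by the continuum
approximation beyond the leading logarithm. By (29), the half-vortex
constant $1.21$ is too large for the continuum functional and too small
for the discrete model.

It was proposed in [2] to tell the 0-SC from the $\pi$-SC by the decay
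time of the residual magnetisation. Equations (31) and (32) give a static
criterion with no adjustable parameter. An isolated dislocation holds its
flux up to $0.0791J_c$ in the first case and up to $0.581J_c$ in the
second. The latter value may be compared with $2J_c/\pi$ for a semifluxon
in a single symmetric $0$-$\pi$ junction [6].

Some questions remain open. We have no upper bound on $\varepsilon_b$ in
the discrete model. The upper bound in (19) and the lower bounds in (29)
refer to the symmetric states defined in Section~2. For the opposite
direction of the current, an integer vortex has to enter one of the two
junctions adjoining the half plane. This breaks the mirror symmetry, and
the corresponding threshold is not determined here.

In conclusion, an edge dislocation binds an interlayer vortex in the
discrete nonlinear LD model at every value of $s/\lambda_{ab}$, with at
least the energy (11). The half-vortex energy is enclosed by (29). The
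phases at the edge and the depinning currents away from the half plane are
exact and do not depend on the penetration lengths.

\begin{thebibliography}{99}
\bibitem{1} W.~E. Lawrence and S. Doniach, in {\it Proceedings of the 12th
International Conference on Low Temperature Physics}, Kyoto, 1970, p.~361.
\bibitem{2} A.~B. Kuklov, A. Krakovsky, and J.~L. Birman, Phys. Rev. B
{\bf 51}, 11965 (1995); arXiv:cond-mat/9502066.
\bibitem{3} J.~R. Clem, M.~W. Coffey, and Z. Hao, Phys. Rev. B {\bf 44},
2732 (1991).
\bibitem{4} A. Gurevich, M. Benkraouda, and J.~R. Clem, Phys. Rev. B
{\bf 54}, 13196 (1996).
\bibitem{5} A.~E. Koshelev and M.~J.~W. Dodgson, {\it Josephson vortex
lattice in layered superconductors}, arXiv:1304.6735.
\bibitem{6} E. Goldobin, N. Stefanakis, D. Koelle, and R. Kleiner, Phys.
Rev. B {\bf 70}, 094520 (2004); E. Goldobin, R. Kleiner, and D. Koelle,
arXiv:1303.6080.
\bibitem{7} G. Alberti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 29},
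457 (2000).
\bibitem{8} L. Modica, Comm. Pure Appl. Math. {\bf 38}, 679 (1985);
X. Cabr\'e and J. Sol\`a-Morales, {\it ibid.} {\bf 58}, 1678 (2005).
\bibitem{9} R.~J. McCann, Adv. Math. {\bf 128}, 153 (1997).
\bibitem{10} V. Calvez and J.~A. Carrillo, {\it Refined asymptotics for the
subcritical Keller-Segel system and related functional inequalities},
arXiv:1007.2837.
\end{thebibliography}
\end{document}
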